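\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\title{On the star height of rational series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the star height problem for noncommutative rational series over $\Q$ is equivalent to Hilbert's tenth problem over $\Q$, and hence undecidable, already for characteristic series of regular languages on two letters. We also determine the complexity of the problem over finite fields and over $\R$, and show that star height at most one is decidable over $\Q$.
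\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}
\subsection{\unskip}
Hashiguchi \cite{hashiguchi} proved that the star height of a regular language is computable, answering a question of Eggan \cite{eggan}. The same question arises for rational series in noncommuting variables over a field $K$, that is, for the series computed by weighted automata. The \emph{star height} $h_K(S)$ of such a series $S$ is the least nesting depth of the operation $T\mapsto T^*=(1-T)^{-1}$ needed to build $S$ from polynomials. Reutenauer \cite{reutenauer} characterized $h_K(S)$ in terms of the minimal automata of $S$. This makes the star height computable over algebraically closed fields (see \cite[Chapter 4]{br}), but it gives no algorithm over $\Q$, and to our knowledge that case has remained open. We show that no algorithm exists. For a regular language $L$, let $h_K(L)$ denote the star height over $K$ of the series $\sum_{w\in L}w$.

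\begin{theorem}\label{main}
There is no algorithm that computes $h_\Q(L)$ from a deterministic finite automaton accepting a language $L\subseteq\{a,b\}^*$, or even computes it up to a fixed additive error.
\end{theorem}

The source of undecidability is Hilbert's tenth problem over $\Q$, whose negative solution appeared in a recent preprint of OpenAI \cite{openai}; see also Sun \cite{sun}. None of the other results of this paper depend on that preprint. They include the equivalence of the two problems, which rests on the fact that star height detects rational points on arbitrary projective varieties.

\begin{theorem}\label{universal}
Given a closed subscheme $X\subseteq\P^e_\Z$ and an integer $r\geq1$, one can construct an integer $n$ and a deterministic finite automaton accepting a language $L\subseteq\{a,b\}^*$ such that, for every field $K$:
\begin{enumerate}
\item $h_K(L)=n$ if $X(K)$ is empty, and
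\item $h_K(L)\leq n-r$ if $X(K)$ is nonempty.
\end{enumerate}
\end{theorem}

The proof has two parts. We first convert the equations of $X$ into a bilinear system $xB_jc=0$ whose matrices $B_j$ are partial permutation matrices (Lemma \ref{permutation}). We then show that the entries of $(\sum_jB_ja^jb^j)^*$ have the largest possible star height exactly when this system has no solution with $x$ and $c$ nonzero (Propositions \ref{lower} and \ref{upper}). The lower bound extends Reutenauer's result \cite{reutenauer} that the entries of the star of a generic $n\times n$ matrix have star height $n$. It is obtained from a linear analogue of the directed pathwidth of a graph. An encoding into two letters that preserves the classical star height of languages is due to McNaughton \cite{mcnaughton}; over a field one must also account for cancellation.

Gruber \cite{gruber} showed that the classical star height problem is NP-complete for bideterministic automata. Over fields, Theorem \ref{universal} leads to the following.

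\begin{corollary}\label{complexity}
Fix a field $K$. Consider the problem of deciding whether $h_K(L)\leq h$, given an integer $h$ and a deterministic finite automaton for $L\subseteq\{a,b\}^*$.
\begin{enumerate}
\item It is NP-hard, and it is NP-complete if $K$ is finite.
\item If $K=\R$, it is complete for the existential theory of the reals.
\item If $K=\Q$, it is Turing equivalent to Hilbert's tenth problem over $\Q$. The same holds for the problem with arbitrary rational series over $\Q$ as input.
\end{enumerate}
\end{corollary}

The first level of the hierarchy can nevertheless be recognized.

\begin{theorem}\label{one}
It is decidable, given a weighted automaton over $\Q$ computing a series $S$, whether $h_\Q(S)\leq1$.
\end{theorem}

We do not know whether the condition $h_\Q(S)\leq h$ is decidable for a fixed $h\geq2$.

Section \ref{sect:2} fixes the terminology and states the results we quote. Theorems \ref{main} and \ref{universal} are proved in Section \ref{sect:3}. Section \ref{sect:4} contains the proofs of Corollary \ref{complexity} and Theorem \ref{one}.

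\section{Background}\label{sect:2}
\subsection{Notations}
Let $K$ be a field and $A$ a finite alphabet. A \emph{series} is a formal sum $S=\sum_wS(w)w$ over the words $w$ in $A$, with $S(w)\in K$. The empty word is written $1$, and $K\langle A\rangle$ is the algebra of polynomials. A series $S$ is \emph{proper} if $S(1)=0$, in which case we put $S^*=\sum_{k\geq0}S^k$.

\begin{definition}
Let $R_0=K\langle A\rangle$. Let $R_{h+1}$ be the $K$-algebra generated by $R_h$ and the series $S^*$ with $S\in R_h$ proper. A series $S$ is \emph{rational} if it lies in some $R_h$, and the least such $h$ is its \emph{star height} $h_K(S)$.
\end{definition}

By a \emph{module} we mean a finite-dimensional right $K\langle A\rangle$-module. It is \emph{nilpotent} if all sufficiently long words act on it as zero. A \emph{weighted automaton} $(M,\lambda,\gamma)$ consists of a module $M$, a vector $\lambda\in M$, and a linear form $\gamma$ on $M$. It computes the series $\sum_w\gamma(\lambda w)w$.

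Words act on series on the right by $(S\cdot u)(w)=S(uw)$. We write $M(S)$ for the span of the series $S\cdot u$. If $(M,\lambda,\gamma)$ computes $S$, then
\begin{equation}\label{minimal}
\lambda K\langle A\rangle\longrightarrow M(S),\qquad v\longmapsto\sum_w\gamma(vw)w
\end{equation}
is a surjective homomorphism of modules. For series $R,T$ and a letter $a$, we have
\begin{equation}\label{product}
(RT)\cdot a=(R\cdot a)T+R(1)(T\cdot a).
\end{equation}

For a square matrix $P$ of proper polynomials, let $\eta(P)$ be the largest star height of an entry of $P^*=\sum_{k\geq0}P^k$. It is unchanged when $P$ is conjugated by an invertible matrix over $K$. The following is the usual elimination of states, which goes back to \cite{eggan}.

\begin{lemma}\label{elimination}
Let $P=\left(\begin{smallmatrix}E&B\\C&D\end{smallmatrix}\right)$ be an $n\times n$ matrix of proper polynomials, with $E$ of size $s\times s$.
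\begin{enumerate}
\item We have $\eta(P)\leq\eta(D)+s$. In particular, $\eta(P)\leq n$.
\item If $B=0$ or $C=0$, then $\eta(P)\leq\max(\eta(E),\eta(D))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=(E+BD^*C)^*$. Block inversion of $I-P$ gives
$$P^*=\begin{pmatrix}G&GBD^*\\D^*CG&D^*+D^*CGBD^*\end{pmatrix}.$$
This proves (2), and also (1) when $s=1$. The rest follows by induction on $s$.
\end{proof}

\subsection{Reutenauer and Bergman}
The \emph{cycle rank} of a finite directed graph, with loops allowed, is defined recursively. It is $0$ for an acyclic graph. For a strongly connected graph containing a cycle, it is one more than the least cycle rank obtained by deleting a vertex. In general it is the maximum over the strongly connected components. The \emph{graph} of a module in a given basis has an edge $i\to j$ when the matrix of some letter has a nonzero $(i,j)$ entry. The next theorem is due to Reutenauer; see \cite{reutenauer} and \cite[Chapter 4]{br}.

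\begin{theorem}\label{reut}
A rational series $S$ over a field $K$ satisfies $h_K(S)\leq h$ if and only if $M(S)$ has a basis in which its graph has cycle rank at most $h$.
\end{theorem}

Write $F=K\langle A\rangle$. Two nonzero polynomials $f,g\in F$ are \emph{stably associated} if $F/fF\cong F/gF$ as right $F$-modules; see \cite[Corollary 0.5.5]{cohn}. The following result of Bergman is recorded in \cite[Exercise 2.8.8]{cohn} and \cite[Proposition 2.1]{volcic}. We need it for $K=\bar\Q$.

\begin{theorem}\label{bergman}
Up to scalar multiples, only finitely many polynomials are stably associated to a given nonzero polynomial.
\end{theorem}

Theorems \ref{reut} and \ref{bergman} are used only in Section \ref{sect:4}.

\subsection{Hilbert's tenth problem}
We quote the main theorem of \cite{openai}.

\begin{theorem}\label{hilbert}
No algorithm decides whether a given polynomial with integer coefficients, in any number of commuting variables, has a rational zero.
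\end{theorem}

We need the projective form of this problem. Its equivalence with the affine form is due to R.~M.~Robinson (see \cite[Chapter 7]{matiyasevich}), and we include a version of the argument.

\begin{lemma}\label{robinson}
Given a nonconstant $f\in\Z[t_1,\dots,t_k]$, one can construct a closed subscheme $X$ of a projective space over $\Z$ such that $X(\Q)$ is nonempty if and only if $f$ has a rational zero.
\end{lemma}

\begin{proof}
Let $\tilde f(x_0,\dots,x_k)$ be the homogenization of $f$. With further variables $z,v,y_1,\dots,y_8$, define $X$ by
$$\tilde f(x)=0,\qquad z^2=v^2+\sum_{i=0}^kx_i^2+\sum_{j=1}^8y_j^2,\qquad z^2x_0^2=(z^2-2v^2)^2+z^2\sum_{j=1}^4y_j^2.$$
At a rational point of $X$, the second equation gives $z\neq0$. Then $z^2-2v^2\neq0$, and the third equation gives $x_0\neq0$. Thus $f$ has a rational zero.

Conversely, suppose that $\tilde f(x)=0$ with $x$ rational and $x_0\neq0$. Scale $x$ so that $\sum x_i^2\leq1/16$. Put $z=1$ and choose $v\in\Q$ with $|1-2v^2|\leq|x_0|$, so that $v^2\leq5/8$. Every nonnegative rational number is a sum of four rational squares. We may therefore solve the third equation for $y_1,\dots,y_4$, and the sum of their squares is at most $1/16$. We may then solve the second equation for $y_5,\dots,y_8$.
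\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{universal}}\label{sect:3}

\subsection{Width of a module}
For a subspace $U$ of a module, put $UA=\sum_{a\in A}Ua$. For subspaces $U'\subseteq U$, put
$$\delta(U',U)=\dim(U'+UA)-\dim U'.$$

\begin{definition}
The \emph{width} of a complete flag $0=U^0\subset U^1\subset\dots\subset U^d=M$ of subspaces of a module $M$ is $\max_k\delta(U^{k-1},U^k)$. The \emph{width} $\wid(M)$ of $M$ is the least width of such a flag, with $\wid(0)=0$.
\end{definition}

This is a linear variant of directed pathwidth. The directed pathwidth of a graph is at most its cycle rank \cite{gruber}, and Proposition \ref{width} below is the corresponding inequality for series. A nilpotent module has width $0$, as one sees by refining the filtration $M\supseteq MA\supseteq(MA)A\supseteq\cdots$ to a complete flag.

\begin{lemma}\label{exact}
If $N$ is a submodule of $M$, then $\wid(M)=\max(\wid(N),\wid(M/N))$.
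\end{lemma}

\begin{proof}
Concatenating a flag of $N$ with the preimage of a flag of $M/N$ proves the inequality $\leq$. Conversely, a complete flag of $M$ induces complete flags of $N$ and $M/N$, by taking intersections and images and discarding repetitions. Let $U'\subset U$ be consecutive members of the flag of $M$. The space
$$\bigl((U'\cap N)+(U\cap N)A\bigr)/(U'\cap N)$$
embeds in $(U'+UA)/U'$, because its numerator lies in $N$. The corresponding space for $M/N$ is a quotient of $(U'+UA)/U'$. So neither induced flag has larger width than the original one.
\end{proof}

\begin{lemma}\label{perturb}
If two module structures on a vector space are such that each letter acts in the same way on a fixed hyperplane $H$, then their widths differ by at most $1$.
\end{lemma}

\begin{proof}
Let $(U^k)$ be a complete flag of width $h$ for the first structure. The distinct spaces $U^k\cap H$, followed by the whole space, form a complete flag. For either structure,
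$$(U^{k-1}\cap H)+(U^k\cap H)A$$
lies in the space $U^{k-1}+U^kA$ formed with the first structure. The latter has dimension at most $\dim(U^{k-1}\cap H)+1+h$. At the last step of the new flag we have $\delta\leq1$, since $H$ is a hyperplane. So the new flag has width at most $h+1$ for the second structure.
\end{proof}

\begin{proposition}\label{width}
Every rational series $S$ satisfies $\wid(M(S))\leq h_K(S)$.
\end{proposition}

\begin{proof}
Let $W_h$ be the set of series $S$ such that $M(S)$ is finite-dimensional and has width at most $h$. It contains the polynomials, whose modules are nilpotent. It suffices to show that $W_h$ is an algebra, and that $S^*\in W_{h+1}$ for every proper $S\in W_h$.

Let $S,T\in W_h$. The series $S+T$ lies in $M(S)+M(T)$, which is a quotient of $M(S)\oplus M(T)$. By \eqref{product}, the space $N=M(S)T+M(T)$ is a module containing $ST$, and $R\mapsto RT$ induces a surjective homomorphism $M(S)\to N/M(T)$. Lemma \ref{exact} now shows that $S+T$ and $ST$ lie in $W_h$.

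Let $S\in W_h$ be proper, and put $T=S^*=1+ST$. Then $T\cdot a=(S\cdot a)T$ for each letter $a$. Define a second module structure on the space $M(S)$ by
$$R\circ a=R\cdot a+R(1)(S\cdot a).$$
It agrees with the first on the kernel of $R\mapsto R(1)$, so it has width at most $h+1$ by Lemma \ref{perturb}. By \eqref{product} we have $(RT)\cdot a=(R\circ a)T$. Hence $M(S)T$ is a quotient of the new module. It contains $ST$, so $T=1+ST\in W_{h+1}$.
\end{proof}

\subsection{Series of maximal star height}
For the rest of this section, $A=\{a,b\}$.

\begin{definition}
A list of matrices $B_1,\dots,B_m\in\Mat_n(K)$ is \emph{transitive} over $K$ if there is no pair of a nonzero row $x$ and a nonzero column $c$, both over $K$, with $xB_jc=0$ for all $j$. Equivalently, the rows $xB_1,\dots,xB_m$ span $K^n$ for every nonzero row $x\in K^n$.
\end{definition}

\begin{proposition}\label{lower}
Let $B_1,\dots,B_m\in\Mat_n(K)$ be a transitive list in which each matrix occurs at least twice. Put $P=\sum_{j=1}^mB_ja^jb^j$, and let $S$ be the $(1,1)$ entry of $P^*$. Then $h_K(S)=n$.
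\end{proposition}

\begin{proof}
Lemma \ref{elimination} gives $h_K(S)\leq n$. By Proposition \ref{width}, it is enough to show that $\wid(M(S))\geq n$.

\emph{Step 1: a graded automaton.} Let $V=K^n$. Put $M=\bigoplus_{j=0}^mM_j$, where $M_0=V$ and $M_j=V\oplus V$ for $j\geq1$. We write the elements of $M_0$ as $(x)_0$ and those of $M_j$ as $(x,y)_j$. Let the letters act by
\begin{equation}\label{automaton}
\begin{aligned}
(x)_0\,a&=(x,0)_1,&(x)_0\,b&=0,\\
(x,y)_j\,a&=(x,0)_{j+1}\quad(j<m),\qquad&(x,y)_j\,b&=(0,xB_j+y)_{j-1}\quad(j>1),\\
(x,y)_m\,a&=0,&(x,y)_1\,b&=(xB_1+y)_0.
\end{aligned}
\end{equation}
Thus $a$ has degree $1$ and $b$ has degree $-1$. A path that leaves $M_0$ and returns to it for the first time is labelled by one of the words $a^jb^j$, and $(x)_0\,a^jb^j=(xB_j)_0$. Let $\lambda$ be the first basis vector of $M_0$, and let $\gamma$ take the first coordinate of the component in $M_0$. Then $(M,\lambda,\gamma)$ computes $S$.

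We claim that $\wid(M(S))=\wid(M)$. Let $M_+=\bigoplus_{j\geq1}M_j$. Order its $2m$ copies of $V$ by listing the first summands for $j=1,\dots,m$, and then the second summands for $j=m,\dots,1$. Each letter maps each copy into a later copy or into $M_0$. Consequently every submodule contained in $M_+$ is nilpotent, and so is the quotient of $M$ by any submodule containing $M_0$.

By transitivity, $N=\lambda K\langle A\rangle$ contains $M_0$. Let $v$ lie in the kernel of the map $N\to M(S)$ of \eqref{minimal}, and let $(x)_0$ be its component of degree $0$. The word $a^jb^j$ has degree $0$, so $\gamma(va^jb^j)=0$ says that the first coordinate of $xB_j$ vanishes. This holds for all $j$, so $x=0$ by transitivity. The kernel therefore lies in $M_+$. Both it and $M/N$ are nilpotent, and the claim follows from Lemma \ref{exact}.

\emph{Step 2: reduction to graded flags.} For a subspace $U\subseteq M$, let $\gr U$ be the span of the lowest nonzero homogeneous components of its nonzero elements. The operation $\gr$ preserves dimensions and inclusions. Since the letters act homogeneously, $(\gr U)A\subseteq\gr(UA)$. For $U'\subseteq U$ we obtain
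$$\gr U'+(\gr U)A\subseteq\gr(U'+UA),$$
and so $\delta(\gr U',\gr U)\leq\delta(U',U)$. It thus suffices to show that every complete flag of graded subspaces of $M$ has width at least $n$.

\emph{Step 3: the dimension count.} For a graded subspace $Z=\bigoplus Z_j$ and $j\geq1$, define subspaces of $V$ by
$$X_j(Z)=\{x:(x,y)_j\in Z\text{ for some }y\},\qquad Y_j(Z)=\{y:(0,y)_j\in Z\}.$$
Then $\dim Z_j=\dim X_j(Z)+\dim Y_j(Z)$. We also put $X_0(Z)=Y_0(Z)=Z_0\subseteq V$.

Fix a complete graded flag. The space $\bigcap_{j=0}^mX_j(Z)$ is zero for $Z=0$ and is $V$ for $Z=M$. So there are consecutive members $U'\subset U$ of the flag and a row $x$ with
$$\bigcap_{j=0}^mX_j(U')=0,\qquad0\neq x\in\bigcap_{j=0}^mX_j(U).$$
Let $T$ be the graded space $U'+UA$. For $1\leq j\leq m$, put
$$\alpha_j=\dim X_j(T)-\dim X_j(U'),\qquad\beta_j=\dim Y_j(T)-\dim Y_j(U').$$
Then
\begin{equation}\label{total}
\delta(U',U)=\dim T_0-\dim U'_0+\sum_{j=1}^m(\alpha_j+\beta_j).
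\end{equation}

Put $I_j=\bigcap_{i=0}^jX_i(U')$. Since $U'a\subseteq T$, we have $I_{j-1}\subseteq X_{j-1}(U')\subseteq X_j(T)$. Hence $I_{j-1}/I_j$ embeds in $X_j(T)/X_j(U')$. As $I_0=U_0'$ and $I_m=0$, this gives
\begin{equation}\label{first}
\dim U'_0\leq\sum_{j=1}^m\alpha_j.
\end{equation}
Next, put $J_j=\sum_{i=0}^jY_i(T)$. Since $U'b\subseteq T$, we have $Y_j(U')\subseteq Y_{j-1}(T)\subseteq J_{j-1}$. Hence $J_j/J_{j-1}$ is a quotient of $Y_j(T)/Y_j(U')$. As $J_0=T_0$, this gives
\begin{equation}\label{second}
\dim J_m\leq\dim T_0+\sum_{j=1}^m\beta_j.
\end{equation}
Combining \eqref{total}, \eqref{first}, and \eqref{second}, we get $\delta(U',U)\geq\dim J_m$.

It remains to see that $J_m=V$. We have $U_j=U'_j$ in all degrees but one. Take $j\geq1$ with $U_j=U'_j$. Since $x\in X_j(U)$, there is a row $y$ with $(x,y)_j\in U'\subseteq T$. Since $x\in X_{j-1}(U)$, we also have $(x,0)_j\in Ua\subseteq T$. Subtracting gives $y\in Y_j(T)$. On the other hand, $(x,y)_j\,b\in T$ gives $xB_j+y\in Y_{j-1}(T)$. Therefore $xB_j\in J_m$. Each matrix occurs at least twice in the list, so this conclusion holds for every $j$. By transitivity, $J_m=V$.
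\end{proof}

For the converse, we first enlarge the matrices so as to amplify the drop in star height. We write $E_{ij}$ for matrix units. The \emph{$r$-fold enlargement} of a list $(B_j)$ in $\Mat_n(K)$ is the list of all matrices $B_j\otimes E_{pq}\in\Mat_{nr}(K)$ with $1\leq p,q\leq r$.

\begin{proposition}\label{upper}
Let $(B_j)$ be a list in $\Mat_n(K)$.
\begin{enumerate}
\item If the list is transitive, then so is its $r$-fold enlargement.
\item If it is not, then $\eta(P)\leq nr-r$ for every finite sum $P=\sum_kC_kw_k$, where the $C_k$ belong to the $r$-fold enlargement and the $w_k$ are nonempty words.
\end{enumerate}
\end{proposition}

\begin{proof}
Split a row $x$ and a column $c$ of length $nr$ into components $x_p$ and $c_q$ of length $n$. Then $x(B_j\otimes E_{pq})c=x_pB_jc_q$, which proves (1).

For (2), let $x$ and $c$ be nonzero with $xB_jc=0$ for all $j$. Let $H$ be the hyperplane of rows annihilated by $c$, so that $xB_j\in H$ for all $j$. If $x\notin H$, take a basis of $K^n$ consisting of $x$ followed by a basis of $H$. In this basis, every $B_j$ has $(1,1)$ entry zero. If $x\in H$, take a basis whose first vector is $x$, whose second vector lies outside $H$, and whose other vectors lie in $H$. In this basis, every $B_j$ has $(1,2)$ entry zero.

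Make the corresponding change of basis in $K^n\otimes K^r$. In the first case, $P$ has a zero principal submatrix of size $r$. In the second case, it has a principal submatrix $D$ of size $2r$ that is block triangular with two blocks of size $r$, so $\eta(D)\leq r$ by Lemma \ref{elimination}. In both cases, Lemma \ref{elimination}(1) gives $\eta(P)\leq nr-r$.
\end{proof}

\subsection{From varieties to languages}
A \emph{partial permutation matrix} has entries in $\{0,1\}$, with at most one $1$ in each row and in each column.

\begin{lemma}\label{permutation}
Given a closed subscheme $X\subseteq\P^e_\Z$, one can construct a list of partial permutation matrices that is transitive over a field $K$ if and only if $X(K)$ is empty.
\end{lemma}

\begin{proof}
Multiplying the equations of $X$ by all monomials of suitable degrees, we may assume that they have a common even degree. After a Veronese embedding, we may then assume that $X\subseteq\P^{d-1}_\Z$ is defined by quadratic forms. Neither operation changes the points of $X$ over a field.

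Write each form as $uQu^{\mathsf T}$ with $Q\in\Mat_d(\Z)$. Let $\mathcal Q$ consist of these matrices $Q$ together with all $E_{ij}-E_{ji}$ for $i<j$. For nonzero rows $u,v\in K^d$, the equations $u(E_{ij}-E_{ji})v^{\mathsf T}=0$ say that $u$ and $v$ are proportional. So $X(K)$ is nonempty if and only if
\begin{equation}\label{bilinear}
uQv^{\mathsf T}=0\quad\text{for all }Q\in\mathcal Q
\end{equation}
has a solution with $u,v\in K^d$ nonzero.

Choose $k\geq2$ such that every $Q\in\mathcal Q$ can be written as
$$Q=\sum_{\nu=1}^{l}s_\nu E_{i_\nu j_\nu},\qquad s_\nu=\pm1,\quad l\leq k,$$
with repeated terms allowed. Define integers $\varepsilon_\sigma=1$ for $1\leq\sigma\leq k$ and $\varepsilon_\sigma=-1$ for $k<\sigma\leq2k$. Our matrices have size $2kd$, and are indexed by the pairs $(i,\rho)$ with $1\leq i\leq d$ and $1\leq\rho\leq2k$. They are:
\begin{itemize}
\item[(a)] all $E_{(i,\rho),(j,\sigma)}+E_{(i,\rho'),(j,\sigma')}$ with $\rho\neq\rho'$ and $\varepsilon_\sigma\neq\varepsilon_{\sigma'}$ in $\Z$;
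\item[(b)] for each $Q\in\mathcal Q$, the matrix $\sum_{\nu=1}^lE_{(i_\nu,\nu),(j_\nu,\sigma_\nu)}$, where $\sigma_\nu=\nu$ if $s_\nu=1$ and $\sigma_\nu=k+\nu$ if $s_\nu=-1$.
\end{itemize}
In each of these sums, the terms occupy distinct rows and distinct columns. So all are partial permutation matrices.

If $u,v$ are nonzero and solve \eqref{bilinear}, put $x_{(i,\rho)}=u_i$ and $c_{(j,\sigma)}=\varepsilon_\sigma v_j$. Then $xBc=0$ for every matrix $B$ in (a) and (b).

Conversely, suppose that $x$ and $c$ are nonzero and that $xBc=0$ for all these $B$. Let $Z_{\rho\sigma}$ be the $d\times d$ matrix with $(i,j)$ entry $\varepsilon_\sigma x_{(i,\rho)}c_{(j,\sigma)}$. The equations from (a) say that $Z_{\rho\sigma}=Z_{\rho'\sigma'}$ whenever $\rho\neq\rho'$ and $\varepsilon_\sigma\neq\varepsilon_{\sigma'}$. Since $\rho$ takes at least three values, any two pairs $(\rho,\sigma)$ of the same sign are related in this way to a common pair of the opposite sign. Hence all $Z_{\rho\sigma}$ equal a single matrix $Z$. It is nonzero, because $x$ and $c$ are, and it has rank one. Write $Z=u^{\mathsf T}v$. The equations from (b) then read $\sum_\nu s_\nu u_{i_\nu}v_{j_\nu}=0$, which is \eqref{bilinear}.
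\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Take the list given by Lemma \ref{permutation}, form its $r$-fold enlargement, and repeat every matrix twice. We obtain partial permutation matrices $B_1,\dots,B_m$, of size $n$ say. Let $S$ be the $(1,1)$ entry of $(\sum_jB_ja^jb^j)^*$.

In the automaton \eqref{automaton} for $S$, each letter maps each standard basis vector to a standard basis vector or to zero. These $(2m+1)n$ vectors, together with zero, are therefore the states of a deterministic finite automaton, with $\lambda$ as the initial state and the only accepting state. Its language $L$ does not depend on $K$, and $S=\sum_{w\in L}w$.

If $X(K)$ is empty, the list $B_1,\dots,B_m$ is transitive over $K$ by Proposition \ref{upper}(1), and so $h_K(L)=n$ by Proposition \ref{lower}. If $X(K)$ is nonempty, then $h_K(L)\leq n-r$ by Proposition \ref{upper}(2).
\end{proof}

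\begin{restated}{\ref{main}}
There is no algorithm that computes $h_\Q(L)$ from a deterministic finite automaton accepting a language $L\subseteq\{a,b\}^*$, or even computes it up to a fixed additive error.
\end{restated}

\begin{proof}
Suppose that an algorithm computes $h_\Q(L)$ with error at most $s$, where $s\geq0$ is an integer. Given a nonconstant integer polynomial $f$, construct $X$ by Lemma \ref{robinson}, and then $L$ and $n$ by Theorem \ref{universal} with $r=2s+1$. The output of the algorithm on $L$ is at least $n-s$ if $f$ has no rational zero, and is at most $n-s-1$ otherwise. This contradicts Theorem \ref{hilbert}.
\end{proof}

\section{Complexity and height one}\label{sect:4}

Theorem \ref{universal} shows that star height is sensitive to the arithmetic of the field. For example, Selmer's cubic $3x^3+4y^3+5z^3=0$ has points over every completion of $\Q$, but none over $\Q$. So for each $r$ there is a regular language $L$ with $h_K(L)\leq h_\Q(L)-r$ for every completion $K$ of $\Q$. We now turn to the algorithmic consequences.

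\begin{proof}[Proof of Corollary \ref{complexity}]
We begin with the upper bounds. Given an automaton for $S$ over the prime field, matrices $\mu(a)$ for the action of the letters on $M(S)$ can be computed in polynomial time by the standard minimization algorithm. The formation of $M(S)$ commutes with extension of the field. By Theorem \ref{reut}, we have $h_K(S)\leq h$ if and only if, for some graph $\Gamma$ of cycle rank at most $h$ on $\dim M(S)$ vertices, the system
$$TT'=I,\qquad(T\mu(a)T')_{ij}=0\quad\text{for all letters $a$ and all non-edges $(i,j)$ of $\Gamma$}$$
has a solution in square matrices $T,T'$ over $K$. There are finitely many graphs to consider. The bound on the cycle rank has a certificate of polynomial size, namely the recursive choice of vertices to delete. This gives the upper bounds in (1), (2), and (3).

The lower bound in (3) follows from Lemma \ref{robinson} and Theorem \ref{universal}. For the others, note that the construction in Theorem \ref{universal} with $r=1$ takes polynomial time when the equations of $X$ have bounded degree and their coefficients are written in unary.

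For (1), we reduce from the NP-complete problem of finding a truth assignment with exactly one true variable in each of a given list of triples. Use coordinates $z,t_1,\dots,t_k$. Impose $t_i^2=t_iz$ for all $i$, and for each triple $\{i,j,l\}$ impose
$$t_i+t_j+t_l=z,\qquad t_it_j=t_it_l=t_jt_l=0.$$
A nonzero solution has $z\neq0$. Over any field, the solutions with $z=1$ are exactly the required assignments.

For (2), deciding whether integer forms of degree at most four have a common nontrivial real zero is complete for the existential theory of the reals \cite{schaefer}. To make the coefficients small, introduce variables $x_{i,j}$ with $x_{i,0}=x_i$ and $x_{i,j+1}=2x_{i,j}$, and expand each coefficient in binary. This takes polynomial time and does not change the projective zero set.
\end{proof}

\begin{restated}{\ref{one}}
It is decidable, given a weighted automaton over $\Q$ computing a series $S$, whether $h_\Q(S)\leq1$.
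\end{restated}

\begin{proof}
For a module with a chosen basis, let $P=\sum_{a\in A}\mu(a)a$, where $\mu(a)$ is the matrix of $a$. Call the basis \emph{good} if $P=\left(\begin{smallmatrix}E&B\\C&D\end{smallmatrix}\right)$ with $E$ of size $1\times1$ and $D$ strictly upper triangular. Then $f=E+BD^*C$ is a proper polynomial, of degree at most the dimension of the module. We call it the \emph{return polynomial} of the basis. By Lemma \ref{elimination} and its proof, $\eta(P)\leq1$ and the $(1,1)$ entry of $P^*$ is $f^*$.

We claim that a simple module $V$ of width at most $1$ has a good basis. This is clear if $d=\dim V$ is $1$, so let $d>1$. Choose a flag $(U^k)$ of width at most $1$. Since $U^1$ is not a submodule, $U^1A$ is a line $\Q x$. We show by induction that
$$U^{k-1}+U^kA=U^{k-1}\oplus\Q x\qquad(1\leq k\leq d).$$
This holds for $k=1$. If it holds for some $k<d$, then $x\notin U^k$, since otherwise $U^k$ would be a submodule. As $x\in U^{k+1}A$ and $\delta(U^k,U^{k+1})\leq1$, it also holds for $k+1$. Now choose $u_k\in U^k\setminus U^{k-1}$. Then $x,u_{d-1},\dots,u_1$ is a good basis, which proves the claim.

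It follows that $h_\Q(S)\leq1$ if and only if every composition factor of $M(S)$ has width at most $1$. Indeed, necessity follows from Proposition \ref{width} and Lemma \ref{exact}, and sufficiency from the claim and Lemma \ref{elimination}(2). The composition factors can be computed: simplicity of a module over $\Q$ is decidable by R\'onyai \cite{ronyai}, and a proper nonzero submodule, if one exists, can be found by enumeration. It remains to decide whether a given simple module $V$ has width at most $1$.

Let $\mathcal F$ be the set of return polynomials of the good bases of $V\otimes\bar\Q$. For a good basis, $I-D$ is invertible over $F=\bar\Q\langle A\rangle$. So invertible row and column operations over $F$ take $I-P$ to the diagonal matrix with entries $1-f,1,\dots,1$. The cokernel of $I-P$ does not depend on the basis, up to isomorphism. Hence the polynomials $1-f$ with $f\in\mathcal F$ are stably associated to one another. They all have constant term $1$, so $\mathcal F$ is finite by Theorem \ref{bergman}. It is the image of an explicit variety of changes of basis under an explicit morphism, both defined over $\Q$. We can therefore list its elements by elimination.

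Finally, $V$ has width at most $1$ if and only if $V\cong M(f^*)$ for some $f\in\mathcal F$ with rational coefficients. If there is such an $f$, then $\wid(V)\leq1$ by Proposition \ref{width}. Conversely, if $\wid(V)\leq1$, the claim provides a good basis over $\Q$, with return polynomial $f$ say. Then $V$ carries an automaton computing $f^*$, and \eqref{minimal} is an isomorphism $V\to M(f^*)$ because $V$ is simple. For each of the finitely many candidates $f$, such an isomorphism exists exactly when the dimensions agree and there is a nonzero homomorphism $V\to M(f^*)$. This is decided by linear algebra.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br}
Berstel, J., Reutenauer, C.
\emph{Noncommutative rational series with applications.}
Encyclopedia of Mathematics and its Applications 137, Cambridge University Press, 2011.

\bibitem{cohn}
Cohn, P. M.
\emph{Free ideal rings and localization in general rings.}
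Cambridge University Press, 2006.

\bibitem{eggan}
Eggan, L. C.
\emph{Transition graphs and the star-height of regular events.}
Michigan Math. J. 10 (1963), 385--397.

\bibitem{gruber}
Gruber, H.
\emph{Digraph complexity measures and applications in formal language theory.}
Discrete Math. Theor. Comput. Sci. 14 (2012), no. 2, 189--204.

\bibitem{hashiguchi}
Hashiguchi, K.
\emph{Algorithms for determining relative star height and star height.}
Inform. and Comput. 78 (1988), 124--169.

\bibitem{matiyasevich}
Matiyasevich, Yu.
\emph{Hilbert's tenth problem.}
MIT Press, 1993.

\bibitem{mcnaughton}
McNaughton, R.
\emph{The loop complexity of regular events.}
Information Sci. 1 (1969), 305--328.

\bibitem{openai}
OpenAI.
\emph{Hilbert's tenth problem over the rational numbers.}
Preprint, September 2026, github.com/openai/math.

\bibitem{reutenauer}
Reutenauer, C.
\emph{Inversion height in free fields.}
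Selecta Math. (N.S.) 2 (1996), 93--109.

\bibitem{ronyai}
R\'onyai, L.
\emph{Algorithmic properties of maximal orders in simple algebras over $\Q$.}
Comput. Complexity 2 (1992), 225--243.

\bibitem{schaefer}
Schaefer, M.
\emph{Realizability of graphs and linkages.}
In: Thirty essays on geometric graph theory, Springer, 2013, 461--482.

\bibitem{sun}
Sun, Z.-W.
\emph{27 unknowns for Hilbert's tenth problem over the rationals.}
arXiv:2610.20691.

\bibitem{volcic}
Vol\v{c}i\v{c}, J.
\emph{Free Bertini's theorem and applications.}
arXiv:1908.08948.

\end{thebibliography}
\end{document}
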